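# A Dichotomy for Fragments of Positive Hennessy-Milner Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most process semantics are given by a fragment of Hennessy-Milner logic. Some of them, such as ready similarity, coupled similarity and branching bisimilarity, also have a coinductive definition and can be decided in polynomial time. Others, such as failures equivalence and contrasimilarity, are PSPACE-complete.

We determine the dividing line for all fragments of Positive Hennessy-Milner Logic with Until that satisfy a few syntactic closure conditions. Call a fragment *conjunctive* if it allows a conjunction wherever it allows arbitrarily long sequences of modalities. From every conjunctive fragment we construct a directed bisimulation with finitely many clauses, and we prove a directed Hennessy-Milner theorem for it. Inclusion of theories is then decidable in polynomial time. For every other fragment, inclusion of theories is PSPACE-complete and, unconditionally, has no finite first-order coinductive definition.

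---

Two states of a labelled transition system (LTS) can be compared by asking whether every formula that holds in the first also holds in the second. Varying the logic gives the linear time-branching time spectrum [Gla93, Gla01]. States can also be compared coinductively, by a relation that transfers steps from one to the other. A Hennessy-Milner theorem says that two such comparisons agree. It is valuable because the coinductive side supplies a proof method and an efficient algorithm.

Geuvers and Golov [GG25] proved such a theorem for their Positive Hennessy-Milner Logic with Until (PHMLU) and directed branching bisimulation. They observed that the modality of the logic and the clause of the bisimulation have the same form, and asked for a general way to obtain one from the other. Such a construction cannot always succeed. A coinductive definition by first-order clauses gives a polynomial algorithm, whereas trace and failures equivalence are PSPACE-complete [KS90]. The question is therefore *which* logics have a bisimulation.

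In this paper we answer this for all *closed* fragments of PHMLU. Roughly, a fragment is closed if it does not depend on the names of actions and contains the simplifications of its formulas. We do not assume that it has a grammar or is decidable. Write $s\le_L t$ if every formula of $L$ that holds in $s$ holds in $t$. We show that everything depends on whether, for all contexts $C$ and formulas $\varphi$,

$$C[\langle a\rangle^m\varphi]\in L\ \text{ for all } m\quad\Longrightarrow\quad C[\langle a\rangle(\varphi\wedge\varphi)]\in L. \tag{1}$$

If (1) holds, then $\le_L$ has a finite coinductive definition and is in P. If it fails, then $\le_L$ has no such definition and is PSPACE-complete (Theorem 2.17). It follows that every closed fragment has a best coinductive approximation among the closed fragments. For traces this is simulation, for failure traces it is ready simulation, and for contrasimulation it is coupled simulation.

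We introduce the notions without silent steps in Section 1 and treat the general case in Section 2. A well-quasi-order argument shows that a closed fragment distinguishes only finitely many classes of formulas (Subsection 2.1). These classes index a directed bisimulation and a directed apartness (Subsection 2.2). For the lower bound we build states that can only be distinguished by formulas containing a prescribed formula, and we hide finite automata inside them (Subsection 2.3).

We fix a countably infinite set $A$ of visible actions $a,b,\dots$ and a silent action $\tau\notin A$, and let $\alpha$ range over both. We write $\twoheadrightarrow$ for the reflexive transitive closure of $\to_\tau$, and $s\to_{(\alpha)}t$ if $s\to_\alpha t$ or both $\alpha=\tau$ and $s=t$. Following [GG25], a path $s\twoheadrightarrow s'\to_{(\alpha)}s''$ is an *eventual $\alpha$-step*. We assume that every $s$ and $\alpha$ admit finitely many such pairs $(s',s'')$, and that some visible action labels no transition. Statements about complexity and definability concern a fixed fragment and finite LTSs.

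## 1. Fragments of Hennessy-Milner Logic

In this section there are no silent steps. We use positive formulas in a normal form. A *list* is a finite multiset, and $+$ is union of lists.

**Definition 1.1.** Formulas are given inductively by
$$\varphi:=\langle a\rangle(\Psi\wedge\neg\Xi),$$
where $\Psi$ and $\Xi$ are lists of formulas, the *positive* and *negative arguments*. The *body* $\Psi\wedge\neg\Xi$ holds in a state if all members of $\Psi$ and no members of $\Xi$ hold there. The formula holds in $s$ if its body holds in some $a$-successor of $s$.

We omit empty lists and write $\langle a\rangle\varphi$, $\langle a\rangle(\varphi\wedge\psi)$ and so on. A formula $\langle a\rangle\top$ without arguments is an *atom*. An occurrence of a subformula is *even* or *odd* according to the number of negations above it.

**Definition 1.2.** A *fragment* is a set $L$ of formulas. We write $\varphi\preceq\theta$ if $C[\theta]\in L$ implies $C[\varphi]\in L$ for every context $C$ with one hole, including the empty context. For lists, $\Gamma\preceq_\wedge\Gamma'$ means that $C[\Gamma']\in L$ implies $C[\Gamma]\in L$ whenever the hole lies in a list of positive arguments. Two formulas have the same *class* if each is $\preceq$ the other.

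Thus $\varphi\preceq\theta$ says that $\varphi$ is allowed wherever $\theta$ is. Both relations are preorders and are compatible with contexts.

**Definition 1.3.** A fragment is *closed* if the following hold for every $\theta=\langle a\rangle(\Psi\wedge\neg\Xi)$.

- **(C1)** Replacing $a$ by another visible action gives a formula $\preceq\theta$.
- **(C2)** Deleting an argument, or repeating a negative argument, gives a formula $\preceq\theta$.
- **(C3)** Every even subformula of $\theta$ is $\preceq\theta$.
- **(C4)** $\Psi\preceq_\wedge\{\theta\}$.
- **(C5)** If $\Psi\ne\emptyset$, then adding to $\Psi$ an odd subformula of a member of $\Xi$ gives a formula $\preceq\theta$.

Repeating a negative argument amounts to allowing disjunction. Condition (C4) removes a modality, and (C5) removes a double negation next to an existing positive argument. Some conditions are needed for any classification: the fragment $\{\langle a\rangle^n\langle b\rangle\top\mid n\in K\}$ gives an undecidable preorder whenever $K$ is undecidable.

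**Definition 1.4.** A closed fragment is *conjunctive* if it satisfies (1).

**Example 1.5.** The usual logics of the following semantics [Gla01] are closed, as one checks by inspection.

| Semantics | Formulas | Conjunctive |
|---|---|---|
| traces | $\langle a_1\rangle\cdots\langle a_n\rangle\top$ | no |
| failures | $\langle a_1\rangle\cdots\langle a_n\rangle\neg\Xi$, with atoms in $\Xi$ | no |
| readiness | $\langle a_1\rangle\cdots\langle a_n\rangle(\Psi\wedge\neg\Xi)$, with atoms in $\Psi,\Xi$ | no |
| possible futures | the same, with trace formulas in $\Psi,\Xi$ | no |
| simulation | no negative arguments | yes |
| ready simulation | all negative arguments are atoms | yes |
| failure traces | the same, with at most one positive argument per modality | no |
| $n$-nested simulation | fewer than $n$ nested negations | yes |
| bisimulation | all formulas | yes |

Since our formulas start with a modality, $\le_L$ is a directed relation in the sense of [GG25]. The customary preorder is obtained by prefixing both states with an action.

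We view a finite LTS as a structure whose elements are its states and actions. A relation has a *finite coinductive definition* if it is a component of the greatest solution of a finite system of clauses $R_i(\vec x)\Rightarrow\Phi_i(\vec x)$. Here the $\Phi_i$ are first-order formulas that may use $\to$ and $\twoheadrightarrow$ and are positive in the $R_j$. Such a relation is definable in least fixed point logic, and hence is in P.

**Theorem 1.6.** *Let $L$ be closed. If $L$ is conjunctive, then $\le_L$ has a finite coinductive definition and is in P. Otherwise it has no such definition and is PSPACE-complete.*

We derive this from the general case in Subsection 2.4.

## 2. Fragments of Hennessy-Milner Logic with Until

We now allow silent steps.

**Definition 2.1.** Formulas are given inductively by
$$\varphi:=\Delta\langle\alpha\rangle(\Psi\wedge\neg\Xi),$$
where $\Delta,\Psi,\Xi$ are lists of formulas and $\Xi\neq\emptyset$ if $\alpha=\tau$. This formula holds in $s$ if there is an eventual step $s\twoheadrightarrow s'\to_{(\alpha)}s''$ such that all of $\Delta$ holds in $s'$ and the body holds in $s''$. The members of $\Delta+\Psi$ are its positive arguments. The formula is *silent* if $\alpha=\tau$, and *plain* if $\alpha\ne\tau$ and $\Delta=\emptyset$.

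Geuvers and Golov show that their until modality has this semantics on PHMLU. It distributes over disjunction on both sides, and $\delta\langle\tau\rangle\psi$ is equivalent to $\delta\wedge\psi$ for positive $\delta,\psi$. Every PHMLU formula is therefore equivalent to a disjunction of conjunctions of our formulas. We will constantly use their transfer property:

$$s\twoheadrightarrow t\ \text{ and }\ t\vDash\varphi\quad\Longrightarrow\quad s\vDash\varphi. \tag{2}$$

### 2.1. Closed fragments

**Definition 2.2.** A fragment is *closed* if every $\theta=\Delta\langle\alpha\rangle(\Psi\wedge\neg\Xi)$ satisfies (C1)–(C5) and the three conditions below. Here (C1) concerns visible actions only, (C2) applies when the result is a formula, and (C4) reads $\Delta+\Psi\preceq_\wedge\{\theta\}$.

- **(C6)** If $\alpha$ is visible, then $\Delta+\{\langle\alpha\rangle(\Psi\wedge\neg\Xi)\}\preceq_\wedge\{\theta\}$.
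- **(C7)** $\langle\tau\rangle(\Psi\wedge\neg(\Xi+\Xi'))\preceq\langle\tau\rangle\big(\{\langle\tau\rangle(\Psi\wedge\neg\Xi)\}\wedge\neg\Xi'\big)$ for non-empty $\Xi,\Xi'$.
- **(C8)** If $\theta$ is not plain, then $\langle a\rangle\theta\preceq\theta$.

It is *conjunctive* if it also satisfies (1).

Condition (C6) weakens an until to a conjunction, and (C7) relates two equivalent formulas. Condition (C8) allows an observation about silent steps to be postponed by a visible step.

**Example 2.3.** The logics of the following semantics [Gla93] are closed.

| Semantics | Restriction on all subformulas | Conjunctive |
|---|---|---|
| branching bisimulation | none | yes |
| delay bisimulation | $\Delta=\emptyset$ | yes |
| $\eta$-bisimulation | $\Delta=\emptyset$ if silent, $\Xi=\emptyset$ otherwise | yes |
| weak bisimulation | both preceding restrictions | yes |
| coupled simulation | moreover $\Psi=\emptyset$ if silent | yes |
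| contrasimulation | moreover $\Psi$ has at most one member | no |

From now on $L$ is a fixed closed fragment.

**Lemma 2.4.** *There are a number $h$ and an assignment of one of finitely many* profiles *to each formula, independent of the names of visible actions, such that:*

1. *formulas with the same profile have the same class;*
2. *if a list of $\theta$ has at least $h$ members of some profile, then adding another member of that profile does not change the profile of $\theta$.*

*Proof.* For $p\in\mathbb Z/2$, define $\varphi\trianglelefteq_p\theta$ inductively as follows: $\theta$ has a subformula $\theta'$ of parity $p$, silent exactly if $\varphi$ is, such that each of the three lists of $\varphi$ injects into the corresponding list of $\theta'$, with every argument $\trianglelefteq_0$ its image. By induction and (C1)–(C3), $\varphi\trianglelefteq_0\theta$ implies $\varphi\preceq\theta$.

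Quasi-order pairs by putting $(\varphi,p)$ below $(\theta,q)$ if $\varphi\trianglelefteq_{p+q}\theta$. This is a well-quasi-order, by Nash-Williams' proof of Kruskal's theorem [Kru60, NW63]. Indeed, suppose there is a bad sequence $(\theta_i,q_i)$, and choose one with successively smallest $\theta_i$. Let $S$ consist of the pairs $(\varphi,q_i)$ for the positive arguments $\varphi$ of $\theta_i$, and $(\varphi,q_i+1)$ for the negative ones. Each of these lies below $(\theta_i,q_i)$, so minimality implies that $S$ is well-quasi-ordered. By Higman's lemma [Hig52], so are triples of lists over $S$. Hence there are $i<j$ with $q_i=q_j$ such that $\theta_i,\theta_j$ are both silent or both not, and the lists of $\theta_i$ embed in those of $\theta_j$. Then $\theta_i\trianglelefteq_0\theta_j$, a contradiction.

The complement of $L$ is upward closed under $\trianglelefteq_0$. So there is a finite set $F$ such that $\theta\in L$ precisely when no member of $F$ is $\trianglelefteq_0\theta$. Let the profile of $\theta$ be the set of pairs $(\varphi,p)$ such that $\varphi$ is a subformula of a member of $F$ and $\varphi\trianglelefteq_p\theta$. Let $h\ge1$ bound the lengths of all lists in $F$.

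The profile of $\theta$ is determined by whether $\theta$ is silent and by the number of arguments of each profile in each list, counted up to $h$. This gives (2). It also shows that the profile of $\theta$ determines that of $C[\theta]$, and hence whether $C[\theta]\in L$. This gives (1). ∎

### 2.2. Directed bisimulation and apartness

The usual proof of a Hennessy-Milner theorem takes one distinguishing formula for each possible answer to a step and puts them in one list. In a fragment, this is only possible where an argument may be repeated.

**Definition 2.5.** An argument $\varphi$ of a formula is *free* if it is negative, or $\{\varphi,\varphi\}\preceq_\wedge\{\varphi\}$, or its list has at least $h$ members with the profile of $\varphi$. The *stem* of $\theta$ is the tree of subformula occurrences that are reached from $\theta$ through arguments that are not free.

**Lemma 2.6.** *Replace each free argument $\varphi$ of $\theta$ by finitely many formulas $\preceq\varphi$, using at least one if $\varphi$ is negative. The result is $\preceq\theta$. The same holds if this is done at every node of the stem.*

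*Proof.* Free arguments may be repeated any number of times, by (C2), by definition, or by Lemma 2.4. We then replace or delete the copies. For the second claim, treat the root first and apply induction to its remaining arguments. ∎

A *run* of $\theta$ from $s$ assigns to every node $n=\Delta_n\langle\alpha_n\rangle(\Psi_n\wedge\neg\Xi_n)$ of the stem an eventual step $s_n\twoheadrightarrow s'_n\to_{(\alpha_n)}s''_n$. The step of the root starts in $s$. The step of a child of $n$ starts in $s'_n$ if the child lies in $\Delta_n$, and in $s''_n$ if it lies in $\Psi_n$. Thus $s\vDash\theta$ precisely when some run from $s$ gives all free arguments their required truth values.

Given runs of $\theta$ from $s$ and from $t$, their *obligations* are the triples

$$(\delta,s'_n,t'_n),\qquad(\psi,s''_n,t''_n),\qquad(\chi,t''_n,s''_n),$$

where $n$ ranges over the stem and $\delta\in\Delta_n$, $\psi\in\Psi_n$, $\chi\in\Xi_n$ range over its free arguments.

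We consider families of relations $R_\gamma$ indexed by formulas, where $R_\gamma$ depends only on the class of $\gamma$. By Lemma 2.4 such a family is finite.

**Definition 2.7.** A family $R$ is a *directed $L$-bisimulation* if, whenever $R_\gamma(s,t)$ and $\theta\preceq\gamma$, every run of $\theta$ from $s$ is answered by a run of $\theta$ from $t$ such that $R_\varphi(p,q)$ for all obligations $(\varphi,p,q)$. We write $\sqsubseteq$ for the greatest such family.

**Example 2.8.** If $L$ contains all formulas, there is one class and all arguments are free. We recover the directed branching bisimulation of [GG25]. For coupled simulation, all members of $L$ again have one class. Eventual visible steps must be answered with $R(s'',t'')$, and eventual silent steps with $R(t'',s'')$. For ready simulation, $L$ has two classes, and the class of atoms gives inclusion of initial actions.

**Definition 2.9.** *Directed $L$-apartness* is the least family $\#$ closed under the following rule. Let $\theta\preceq\gamma$ and let $\rho$ be a run of $\theta$ from $s$. If for every run $\sigma$ of $\theta$ from $t$ some obligation $(\varphi,p,q)$ of $\rho$ and $\sigma$ has $p\mathrel{\#_\varphi}q$, then $s\mathrel{\#_\gamma}t$.

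By the duality of least and greatest fixed points, $\#_\gamma$ is the complement of $\sqsubseteq_\gamma$. As in [GJ21, GG25], this lets us argue by induction in both directions.

**Theorem 2.10.** *We have $s\mathrel{\#_\gamma}t$ if and only if some $\theta\preceq\gamma$ holds in $s$ and fails in $t$. Consequently,*
$$s\le_Lt\quad\Longleftrightarrow\quad s\sqsubseteq_\gamma t\ \text{ for all }\gamma\in L.$$

*Proof.* $\Leftarrow$: We use induction on $\theta$. Let $\rho$ be a run witnessing $s\vDash\theta$. Every run from $t$ gives some free argument $\varphi$ the wrong truth value. In the corresponding obligation $(\varphi,p,q)$, the formula $\varphi$ holds in $p$ and fails in $q$. By induction $p\mathrel{\#_\varphi}q$, so the rule applies.

$\Rightarrow$: We use induction on the derivation. Let its last step use $\theta$ and $\rho$. For each of the finitely many runs $\sigma$ from $t$, induction gives an obligation $(\varphi,p,q)$ and a formula $\varphi_\sigma\preceq\varphi$ that holds in $p$ and fails in $q$. Replace each free argument of the stem by all the $\varphi_\sigma$ chosen for it.

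For each negative argument $\chi$, also include the atom $\langle z\rangle\top$, where $z$ is an unused action. This atom is false everywhere, and it is $\preceq\chi$ by (C1), (C2) and (C8). The resulting formula is $\preceq\theta$ by Lemma 2.6. The run $\rho$ witnesses it in $s$, while each run $\sigma$ from $t$ fails on $\varphi_\sigma$.

The last statement follows because $\theta\preceq\gamma\in L$ implies $\theta\in L$. ∎

In general Definition 2.7 has infinitely many clauses. For traces, for instance, it has one for every length of trace.

**Proposition 2.11.** *If $L$ is conjunctive, then $\le_L$ has a finite coinductive definition.*

*Proof.* We first bound the size of stems. If $\langle a\rangle\varphi\preceq\varphi$, then $\langle a\rangle^m\varphi\preceq\varphi$ for all $m$. So $\langle a\rangle(\varphi\wedge\varphi)\preceq\varphi$ by (1), and $\{\varphi,\varphi\}\preceq_\wedge\{\varphi\}$ by (C4). An argument $\varphi$ that is not free therefore has $\langle a\rangle\varphi\not\preceq\varphi$, and it is plain by (C8).

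Let $\psi$ be a child of such a $\varphi$ in the stem. Then $\psi\preceq\langle a\rangle\psi\preceq\varphi$. We cannot have $\varphi\preceq\psi$, since $\psi$ is not free. Below the root, classes thus decrease strictly along the stem, which bounds its depth. Its branching is bounded too, because each list has fewer than $h$ non-free members of each profile.

The clause that $\theta$ contributes to Definition 2.7 depends only on the class of $\theta$, on the shape and actions of its stem, and on the set of classes of free arguments in each list of the stem. Apart from the visible actions, these data take finitely many values. By (C1) every choice of visible actions occurs, so we may quantify over them. This leaves finitely many first-order clauses, positive in $R$. Now apply Theorem 2.10. ∎

### 2.3. Fragments that are not conjunctive

For the lower bound we need control over *all* formulas that distinguish two given states.

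**Definition 2.12.** A *switch* is a triple $(a,g,B)$ of a visible action, a state and a finite set of states. A plain formula $\langle a\rangle(\Psi\wedge\neg\Xi)$ *reads* the switch if its body holds in $g$ and in no state of $B$. The switch *forces* $\gamma$ if $\gamma\preceq\varphi$ for every $\varphi$ that reads it.

A state has the switch *off* if its set of $a$-successors is $B$, and *on* if this set is $B\cup\{g\}$.

Take finitely many switches $(a_i,g_i,B_i)$ with distinct actions. Their *cube* has a new state for every set $v$ of indices. In $v$, switch $i$ is on if $i\in v$ and off otherwise, and $v\to_\tau w$ for all $w\subsetneq v$. We also allow *exits*. These are transitions with labels other than the $a_i$ to states from which the cube is unreachable. Every state must have all the exits of its supersets. A formula that reads switch $i$ holds in $v$ precisely when $i\in v$. We write $v-i$ for $v\setminus\{i\}$.

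**Lemma 2.13.** *Suppose that each switch $i$ of a cube forces $\gamma_i$. Let $I\subseteq v$, and let $\theta$ hold in $v$ and fail in $v-i$ for all $i\in I$. Then $\{\gamma_i\mid i\in I\}\preceq_\wedge\{\theta\}$. If $I=\{i\}$, then $\gamma_i\preceq\theta$.*

*Proof.* We use induction on $\theta=\Delta\langle\alpha\rangle(\Psi\wedge\neg\Xi)$, and may assume $I\neq\emptyset$. Let $v\twoheadrightarrow v'\to_{(\alpha)}v''$ witness $\theta$. No $v-i$ with $i\in I$ reaches $v'$ silently, so $v'$ lies in the cube and contains $I$. By (2), $\theta$ fails in each $v'-i$.

Fix $i\in I$. If a member of $\Delta$ fails in $v'-i$, assign $i$ to it. Otherwise there is no step $v'-i\to_{(\alpha)}v''$, which leaves two cases.

- $\alpha=\tau$ and $v''$ lies in the cube. Then $v'-i\to_{(\tau)}v''-i$, and all of $\Xi$ fails in $v''-i$ by (2). So a member of $\Psi$ fails in $v''-i$, and in particular $i\in v''$. Assign $i$ to that member.
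- $\alpha=a_i$ and $v''=g_i$. Then the body fails throughout $B_i$, so $\gamma_i\preceq\langle a_i\rangle(\Psi\wedge\neg\Xi)$. This happens for at most one $i$.

Apply induction to each argument and the indices assigned to it. The first claim follows by (C2) and (C4) if $\alpha=\tau$, and by (C2) and (C6) otherwise. The second follows by (C2) or (C3). ∎

The next lemma builds switches along the structure of a formula. Fix $\alpha$ and disjoint finite index sets $D,P,N$, with $N\ne\emptyset$ if $\alpha=\tau$. For a family $\vec\varphi$ of formulas, write $\varphi_D$ for the list of the $\varphi_i$ with $i\in D$, and put
$$M(\vec\varphi)=\varphi_D\langle\alpha\rangle(\varphi_P\wedge\neg\varphi_N).$$

**Lemma 2.14.** *Given switches with distinct actions, indexed by $D\cup P\cup N$, one can construct a switch with a fresh action such that:*

1. *if each switch $i$ is read by $\varphi_i$, the new switch is read by a formula $\preceq M(\vec\varphi)$;*
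2. *if each switch $i$ forces $\gamma_i$, the new switch forces $M(\vec\gamma)$.*

*The construction does not depend on $L$, and the number of new states depends only on $D,P,N$.*

*Proof.* We treat the plain case here, and the other two cases in Appendix A. In the cube on $P\cup N$, take
$$g=P,\qquad B=\{P-i\mid i\in P\}\cup\{P\cup\{k\}\mid k\in N\}. \tag{3}$$
The body $\varphi_P\wedge\neg\varphi_N$ holds in $g$ and nowhere in $B$, which gives the first claim.

Suppose that $\Psi\wedge\neg\Xi$ holds in $g$ and nowhere in $B$. By (2), all of $\Xi$ fails in $P-i$, so some member of $\Psi$ fails there. Grouping the indices by this member, Lemma 2.13 gives $\gamma_P\preceq_\wedge\Psi$.

By (2) again, all of $\Psi$ holds in $P\cup\{k\}$, so some $\chi\in\Xi$ holds there. As $\chi$ fails in $P$, we get $\gamma_k\preceq\chi$. Using (C2), we may therefore replace the body $\Psi\wedge\neg\Xi$ by $\gamma_P\wedge\neg\gamma_N$. This gives the second claim. ∎

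We also need to know that a switch is invisible to formulas that cannot read it. Given a set $T$ of formulas, call $\theta$ *blind* if $\gamma\not\preceq\theta$ for all $\gamma\in T$, and *co-blind* if all its odd subformulas are blind. By (C3), the positive arguments of a blind formula are blind and its negative arguments are co-blind. The same holds with the two words exchanged.

**Lemma 2.15.** *Let $Z$ be a relation on states such that for all $(p,q)\in Z$:*

- *every step $q\to_\alpha q'$ is matched by some $p\to_{(\alpha)}p'$ with $(p',q')\in Z$;*
- *every step of $p$ is matched by $q$ in the same way, except possibly steps $p\to_ag$, where a switch $(a,g,B)$ forces a member of $T$ and $q\to_ab$ for all $b\in B$.*

*If $(p,q)\in Z$, then blind formulas that hold in $p$ hold in $q$, and co-blind formulas that hold in $q$ hold in $p$.*

*Proof.* We use simultaneous induction on the formula. Match the witnessing path step by step, and apply induction to the arguments. This can only fail if a blind formula $\Delta\langle a\rangle(\Psi\wedge\neg\Xi)$ is witnessed by a path ending in an exceptional step to $g$. By (C2), $\langle a\rangle(\Psi\wedge\neg\Xi)$ is blind too, so it does not read the switch. Its body therefore holds in some $b\in B$, and we use the step to $b$. ∎

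We now introduce the automata. Let the switch $(a,g,B)$ force $\gamma$ and be read by $\varphi$. Let $\mathcal A_1,\dots,\mathcal A_k$ be complete deterministic finite automata over an alphabet $\Sigma$ of fresh actions, with initial states $q_1,\dots,q_k$. Add two one-state automata: $\mathbf 1$, which accepts every word, and $\mathbf 0$, which accepts none.

Every automaton state keeps its transitions, and gets additional steps to $\mathbf 0$ labelled by $\tau$ and by each letter of $\Sigma$. It has the switch on if it is final, and off otherwise. For a fresh action $e$, consider the switch
$$E=(e,\mathbf 1,\{\mathbf 0,q_1,\dots,q_k\}).$$

**Lemma 2.16.** *If all $\mathcal A_i$ reject the word $c_1\cdots c_m$, then $\langle e\rangle\langle c_1\rangle\cdots\langle c_m\rangle\varphi$ reads $E$. If every word is accepted by some $\mathcal A_i$, then $E$ forces $\langle a\rangle(\gamma\wedge\gamma)$.*

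*Proof.* Among the automaton states, $\varphi$ holds exactly in the final ones. This gives the first claim.

For the second, take $T=\{\gamma\}$. Apply Lemma 2.15 to the identity together with all pairs $(\mathbf 1,q)$, where $q$ is an automaton state. A blind formula that holds in $\mathbf 1$ then holds in all automaton states. A co-blind formula that fails in $\mathbf 1$ fails in all of them.

Call $\theta=\Delta\langle\alpha\rangle(\Psi\wedge\neg\Xi)$ *thin* if at most one of its positive arguments is not blind and, if there is one and it lies in $\Psi$, all of $\Xi$ is co-blind. If $\theta$ is not thin, then after at most one use of (C5) it has two positive arguments that are not blind. In that case $\{\gamma,\gamma\}\preceq_\wedge\{\theta\}$ by (C4), and $\langle a\rangle(\gamma\wedge\gamma)\preceq\theta$ if $\theta$ is plain.

Say that a word $w$ *explains* a formula or body if the latter holds in every automaton state from which $w$ is accepted.

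*Claim. If $\mathbf 1\vDash\theta$ and $\{\gamma,\gamma\}\not\preceq_\wedge\{\theta\}$, then some word explains $\theta$.*

We use induction on $\theta$. The formula is thin, and its positive arguments inherit the second hypothesis. We first observe:

$(\ast)$ If the body holds in $\mathbf 1$ but not in $\mathbf 0$, then $\Psi$ has a member that is not blind, and some word explains the body.

Indeed, all of $\Xi$ fails in $\mathbf 0$ by (2), so some $\psi\in\Psi$ fails in $\mathbf 0$ and is not blind. By thinness, the rest of $\Psi$ holds in all automaton states, and $\Xi$ fails in all of them. The word that induction gives for $\psi$ thus explains the body.

Now consider a witness for $\mathbf 1\vDash\theta$. If its silent part leads to $\mathbf 0$, then $\theta$ holds in all automaton states. Otherwise $\Delta$ holds in $\mathbf 1$, and by thinness and induction one word $w_0$ explains all of $\Delta$. There are three cases.

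- The body holds in $\mathbf 0$ and $\alpha\in\Sigma\cup\{\tau\}$, or it holds somewhere in $B$ and $\alpha=a$. Every automaton state has the corresponding step, so $w_0$ explains $\theta$.
- $\alpha=a$ and the body holds nowhere in $B$. Then $\gamma\preceq\langle a\rangle(\Psi\wedge\neg\Xi)$, so all of $\Delta$ is blind by (C6). The empty word explains $\theta$.
- $\alpha\in\Sigma\cup\{\tau\}$ and the body holds in $\mathbf 1$ but not in $\mathbf 0$. By $(\ast)$, a word $w$ explains the body and all of $\Delta$ is blind. Then $\alpha w$ explains $\theta$, reading $\tau$ as the empty word.

This proves the claim. Finally, suppose that $\theta$ reads $E$ and $\langle a\rangle(\gamma\wedge\gamma)\not\preceq\theta$. Then $\theta$ is thin, and the claim applies to its positive arguments. By the proof of $(\ast)$, some word explains its body. This word is accepted from some $q_i$, so the body holds in $q_i$, a contradiction. ∎

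### 2.4. The dichotomy

**Theorem 2.17.** *For a closed fragment $L$, the following are equivalent.*

1. *$L$ is conjunctive.*
2. *$\le_L$ has a finite coinductive definition.*
3. *$\le_L$ is definable in least fixed point logic on finite LTSs.*

*If they hold, $\le_L$ is in P. Otherwise it is PSPACE-complete. The same statements hold for equality of theories.*

*Proof.* By Proposition 2.11, the first statement implies the second. The second implies the third, which implies membership in P. Appendix B shows that $\le_L$ is always in PSPACE.

Suppose that $L$ is not conjunctive. Choose $C$ and $\gamma$ such that $C[\langle a\rangle^m\gamma]\in L$ for all $m$, but $C[\langle a\rangle(\gamma\wedge\gamma)]\notin L$.

By Lemma 2.14 and induction, every formula $\theta$ has a switch that forces $\theta$ and is read by a formula $\preceq\theta$. Given automata $\mathcal A_1,\dots,\mathcal A_k$, build $E$ from such a switch for $\gamma$. Continue to apply Lemma 2.14 along $C$, using $E$ for the hole. Let $y$ and $x$ be the two states of the cube of the final switch, which is on in $y$. Since $y\to_\tau x$, we have $x\le_Ly$. We claim that

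$$y\le_Lx\quad\Longleftrightarrow\quad\text{every word is accepted by some }\mathcal A_i. \tag{4}$$

If all the automata reject a word of length $m$, then the final switch is read by a formula $\preceq C[\langle a\rangle^{m+1}\gamma]$. This formula lies in $L$, holds in $y$ and fails in $x$. Otherwise the final switch forces $C[\langle a\rangle(\gamma\wedge\gamma)]$. By Lemma 2.13, that formula is $\preceq$ every formula that holds in $y$ and fails in $x$. No such formula can therefore lie in $L$. This proves (4).

Apart from the automata, the construction has a fixed number of states, and it is a first-order interpretation. Deciding whether given deterministic automata over two letters accept a common word is PSPACE-complete [Koz77]. Complementing the automata, (4) shows that $\le_L$ is PSPACE-hard.

For undefinability, take finite sets $U,V$ and let $\Sigma=U\times V$. For each $u\in U$, take an automaton for the words that contain no letter $(u,v)$. For each $u\ne u'$ and $v$, take an automaton for the words that contain both $(u,v)$ and $(u',v)$. These automata have at most four states each, and are first-order interpretable in $(U,V)$. Together they accept every word precisely when $|U|>|V|$.

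A fixed point definition of $\le_L$ would thus give one of $|U|>|V|$ on unstructured sets. This is impossible. Every fixed point sentence is invariant under the $r$-pebble game for some $r$ [Lib04], and for $n\ge r$ that game does not separate the sizes $(n,n)$ and $(n+1,n)$.

Since $x\le_Ly$ always holds, both lower bounds also apply to equality of theories. ∎

The hardness proof needs only a fixed finite set of actions, depending on $L$. The undefinability proof uses unboundedly many.

*Proof of Theorem 1.6.* A closed fragment of Section 1 satisfies (C6)–(C8) trivially, so Theorem 2.17 applies. In the lower bound, replace every eventual $a$-step by an $a$-step and delete the silent steps. This preserves the truth of all formulas of Section 1. It is a first-order operation, because the silent steps in the plain construction are transitive. ∎

The criterion is a property of the semantics, and does not depend on how the logic is presented.

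**Corollary 2.18.** *For closed fragments $K$ and $L$, the relation $\le_K$ is contained in $\le_L$ if and only if $L\subseteq K$. Among the closed fragments whose preorder refines $\le_L$ and has a finite coinductive definition, there is a least one, $L^*$.*

*Proof.* Suppose that $\le_K$ is contained in $\le_L$, and let $\gamma\in L$. The two states of the cube of the switch for $\gamma$ satisfy $y\not\le_Lx$. So some $\theta\in K$ holds in $y$ and fails in $x$. Lemmas 2.13 and 2.14, applied to $K$, give $\gamma\in K$. The converse is immediate.

An intersection of conjunctive closed fragments is conjunctive and closed. We take $L^*$ to be the intersection of all those that contain $L$. ∎

**Example 2.19.** The operation $L\mapsto L^*$ sends traces to simulation, failure traces to ready simulation, and contrasimulation to coupled simulation. In each case the larger fragment is conjunctive. The smaller one allows its modalities to be nested in a chain, with blocks $\langle a\rangle^m$ of any length in between. Repeated use of (1), starting with the innermost block, turns each block into a complete binary tree. Every formula of the larger fragment arises from such a formula by (C1)–(C4).

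## 3. Related Work

The logic PHMLU and the directed form of the Hennessy-Milner theorem are due to Geuvers and Golov [GG25], and the use of apartness to Geuvers and Jacobs [GJ21]. The proof of Theorem 2.10 follows their argument, with runs of stems in place of single steps.

The complexity of the named semantics in our examples was known. Kanellakis and Smolka [KS90] separated bisimilarity from the PSPACE-complete trace and failures equivalences. Coupled similarity is in P [BN19], and contrasimilarity is PSPACE-complete [BM24]. A result for a whole range of semantics is that of Sawa and Jančar [SJ01]: every relation between bisimilarity and trace inclusion is P-hard. Our polynomial cases are therefore P-complete whenever $L$ contains the trace formulas.

Closest to our setting is the spectroscopy of Bisping [Bis23] and Bisping and Jansen [BJ24]. They describe fragments by a fixed number of numerical bounds and decide them all by one exponential game. Bisping [Bis25] also singles out a polynomial family of such fragments, in which conjunction is unrestricted. Our Appendix B borrows their idea of separating one state from a set of states. Theorem 2.17 does not depend on a choice of parameters, and gives a necessary and sufficient condition.

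That the use of conjunction separates linear from branching time is a familiar theme. De Frutos Escrig et al. [FGPR13] arrange the strong spectrum along a spine of constrained simulations, with linear semantics attached to each. Corollary 2.18 gives such a spine for all closed fragments. Lange, Lozes and Vargas Guzmán [LLV12] define the simulation semantics by ordinary fixed points and use higher-order ones for the others.

Kupke and Rot [KR21] give sufficient conditions for a logic to characterize a coinductive predicate. Beohar et al. [BGKM23] derive fixed point equations from logics under a compatibility condition. For trace semantics their equations act on sets of states, so they are not finite coinductive definitions in our sense. The idea of deriving finiteness of a syntactic congruence from a well-quasi-order, used in Lemma 2.4, goes back to [EHR83].

## 4. Conclusion

We have shown that a closed fragment of PHMLU has a finitely defined directed bisimulation precisely when it is conjunctive. The same condition separates polynomial time from PSPACE-completeness, and no other complexity occurs. For closed fragments, this answers the question of Geuvers and Golov in the direction from logic to bisimulation.

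PHMLU cannot observe stability or divergence. Stable failures and divergence-preserving branching bisimilarity are therefore not covered, and treating them would require new cases in Lemma 2.14. We also do not know how far the closure conditions can be weakened.

## Appendix A. Proofs

We prove Lemma 2.14 when $M$ is not plain. If $\alpha$ is visible, we may assume by (C1) that it is fresh. In each of the two cases below we construct states $x$ and $g$, and add a state $y$ whose only transitions are $y\to_\tau x$ and $y\to_\alpha g$. The new switch is $(e,y,\{x\})$ for a fresh $e$. It suffices to show:

- **(a)** if each switch $i$ is read by $\varphi_i$, then $M(\vec\varphi)$ holds in $y$ and fails in $x$;
- **(b)** if each switch $i$ forces $\gamma_i$, then $M(\vec\gamma)\preceq\theta$ for every $\theta$ that holds in $y$ and fails in $x$.

Indeed, by (a) the new switch is read by $\langle e\rangle M(\vec\varphi)$, which is $\preceq M(\vec\varphi)$ by (C8). The negative arguments of any reader fail in $y$, and hence in $x$. So one of its positive arguments holds in $y$ and fails in $x$, and (b) and (C3) apply.

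We prove (b) by induction on $\theta=\Delta\langle\beta\rangle(\Psi\wedge\neg\Xi)$. Let $y\twoheadrightarrow y'\to_{(\beta)}y''$ be a witness. The state $y'$ is not silently reachable from $x$.

Suppose that $y'=y$. If a member of $\Delta$ fails in $x$, we are done by induction and (C3), so assume that $\Delta$ holds in $x$. If the last step is the empty silent step, then all of $\Xi$ fails in $x$. A member of $\Psi$ must then fail in $x$, and induction applies again. The last step cannot be $y\to_\tau x$, as $\theta$ would then hold in $x$. So for $y'=y$ it remains to treat the following situation:

$$\beta=\alpha,\qquad \Delta\text{ holds in }x,\qquad\text{the body holds in }g. \tag{5}$$

**The case $D\ne\emptyset$.** Take the cube on $P\cup N$, with $g$ and $B$ as in (3). Take a second cube on $D$, with the following exits: every state has $\alpha$-steps to all of $B$, and every state other than $D$ also has an $\alpha$-step to $g$. Let $x=D$.

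For (a), the step $y\to_\alpha g$ witnesses $M(\vec\varphi)$. Among the states silently reachable from $x$, only $x$ satisfies all of $\varphi_D$. The body fails throughout $B$. If $\alpha=\tau$, it also fails throughout the second cube, since every state there reaches $P\cup\{k\}$ for $k\in N$ and thus satisfies $\varphi_k$. So $M(\vec\varphi)$ fails in $x$.

For (b), every state other than $y$ that is silently reachable from $y$ is silently reachable from $x$. So we may assume (5). The body fails throughout $B$, because $\theta$ fails in $x$. As in the plain case, we may replace it by $\gamma_P\wedge\neg\gamma_N$.

For $i\in D$, the formula $\theta$ fails in $D-i$ although $D-i\to_\alpha g$. Hence some member of $\Delta$ fails in $D-i$. Lemma 2.13 gives $\gamma_D\preceq_\wedge\Delta$, and so $M(\vec\gamma)\preceq\theta$.

**The case $D=\emptyset$ and $\alpha=\tau$.** Take the cube on $P\cup N$ and delete all silent steps into $P$. Let $g=P$ and $x=P\cup N$. Within this system, the body $\varphi_P\wedge\neg\varphi_N$ holds only in $g$, which $x$ cannot reach. This gives (a). For (b) we need a more general statement.

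**Lemma A.1.** *Let $\emptyset\ne Y\subseteq N$. If $\theta$ holds in $P$ and fails in $P\cup Y$, then $\langle\tau\rangle(\gamma_P\wedge\neg\gamma_Y)\preceq\theta$.*

*Proof.* We use induction on $\theta=\Delta\langle\beta\rangle(\Psi\wedge\neg\Xi)$. Put $w=P\cup Y$, and note that $w$ has every transition of $P$. The silent part of a witness for $P\vDash\theta$ is therefore empty. If a member of $\Delta$ fails in $w$, we use induction and (C3). Otherwise $\Delta$ holds in $w$, and the last step of the witness must be empty too. Thus $\beta=\tau$, the body holds in $P$, and it fails in every $v$ with $w\to_{(\tau)}v$.

Let $K$ be the set of all $k\in Y$ such that $\gamma_k$ is $\preceq$ some member of $\Xi$.

Suppose that $K=Y$. For $i\in P$ we have $w\to_\tau P-i$, and all of $\Xi$ fails in $P-i$. So some member of $\Psi$ fails there. The subsets of $P$ form a cube, whose exits are the steps of the switches in $N$. Lemma 2.13 gives $\gamma_P\preceq_\wedge\Psi$, and the result follows by (C2).

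Suppose that $K\ne Y$, and put $w'=P\cup(Y\setminus K)$. Then $w\to_{(\tau)}w'$. Let $T=\{\gamma_k\mid k\in Y\setminus K\}$, so that all members of $\Xi$ are blind. Let $Z$ consist of the identity and the pairs $(v,v\cap P)$ with $v\subseteq w'$.

This relation satisfies the hypotheses of Lemma 2.15. A silent step $v\to_\tau v'$ is matched by $v\cap P\to_{(\tau)}v'\cap P$. A silent step $v\cap P\to_\tau u$ is matched by $v\to_\tau u$. The only unmatched visible steps are those to $g_k$ for $k\in Y\setminus K$.

As all of $\Xi$ fails in $P$, it therefore fails in $w'$. So some $\psi\in\Psi$ fails in $w'$, and by induction
$$\mu:=\langle\tau\rangle(\gamma_P\wedge\neg\gamma_{Y\setminus K})\preceq\psi.$$
If $K=\emptyset$, we are done by (C3). Otherwise (C7) and (C2) give
$$\langle\tau\rangle(\gamma_P\wedge\neg\gamma_Y)\preceq\langle\tau\rangle(\{\mu\}\wedge\neg\gamma_K)\preceq\theta.\qquad∎$$

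We return to (b). Here $y'$ is $g$ or $y$. If $y'=g$, then $\theta$ holds in $P$ and fails in $P\cup N$, so Lemma A.1 applies. If $y'=y$, we may assume (5). Every state silently reachable from $x$ is reached in at most one step, so the body fails in all of them. Hence $\langle\tau\rangle(\Psi\wedge\neg\Xi)$ holds in $P$ and fails in $P\cup N$. This formula is $\preceq\theta$ by (C2), and Lemma A.1 completes the proof of Lemma 2.14. ∎

## Appendix B. Algorithm

We show that $\le_L$ is in PSPACE for every closed fragment $L$. For a set $U$ of states, write $s\mathrel{\#_\gamma}U$ if some $\theta\preceq\gamma$ holds in $s$ and nowhere in $U$. By Theorem 2.10, this is apartness when $U$ is a singleton.

The *outline* of a formula records its class and whether it is silent. For each list, it also records the set of classes of the free arguments and the multiset of classes of the other arguments. There are finitely many outlines, and we fix one formula for each.

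We have $s\mathrel{\#_\gamma}U$ precisely when there are

- one of these formulas $\theta=\Delta\langle\alpha\rangle(\Psi\wedge\neg\Xi)\preceq\gamma$, where a visible $\alpha$ may be renamed,
- an eventual step $s\twoheadrightarrow s'\to_{(\alpha)}s''$, and
- a set $U_\varphi$ of states for each non-free argument $\varphi$,

such that the following two conditions hold.

1. For the non-free $\delta\in\Delta$ and $\psi\in\Psi$, we have $s'\mathrel{\#_\delta}U_\delta$ and $s''\mathrel{\#_\psi}U_\psi$.
2. For every $t\twoheadrightarrow t'\to_{(\alpha)}t''$ with $t\in U$, either $t'\in U_\delta$ or $t''\in U_\psi$ for some non-free argument, or one of $s'\mathrel{\#_\delta}t'$, $s''\mathrel{\#_\psi}t''$ and $t''\mathrel{\#_\chi}s''$ holds for some free argument in $\Delta$, $\Psi$ or $\Xi$ respectively.

For necessity, take the outline of a separating formula, and let $U_\varphi$ be the set where its argument $\varphi$ fails. For sufficiency, substitute separating formulas for the arguments, using Lemma 2.6 as in the proof of Theorem 2.10.

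The algorithm keeps a table of established facts $s\mathrel{\#_\gamma}t$, which is initially empty. To verify $s\mathrel{\#_\gamma}U$, a nondeterministic procedure guesses the data above, checks the second condition against the table, and checks the first recursively. We add facts that can be verified in this way until nothing changes.

Every added fact is true. Conversely, induction on a separating formula shows that every true statement $s\mathrel{\#_\gamma}U$ can be verified from the final table. So the final table is exactly $\#$, and it determines $\le_L$.

It remains to bound the space. Every recursive call concerns an argument $\varphi\preceq\theta\preceq\gamma$. At most one non-free argument has the class of $\gamma$. For if two did, then (C4) would give $\{\varphi,\varphi\}\preceq_\wedge\{\theta\}\preceq_\wedge\{\varphi\}$, and they would be free.

We make that call last and reuse the space of the caller. All other calls strictly decrease the class, so the depth of the stack is bounded by the number of classes. Each frame has polynomial size, and so does the table. By Savitch's theorem, the algorithm can be run in deterministic polynomial space. ∎
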